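\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[On the intersection property of the commutant of $C(X)$]{On the intersection property of the commutant of $C(X)$ in a Banach $^*$-algebra crossed product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma=(X,\sigma)$ consist of a compact Hausdorff space and a homeomorphism of that space. De Jeu, Svensson, and Tomiyama proved that every non-zero closed ideal of the crossed product $\ell^1(\Sigma)$ contains a non-zero element commuting with $C(X)$. We give a short proof of this theorem, which uses nothing beyond Urysohn's lemma and the Neumann series. The proof shows that the ideal need not be closed, and it also applies to the enveloping $C^*$-algebra.
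\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A homeomorphism $\sigma$ of a compact Hausdorff space $X$ gives rise to a Banach $^*$-algebra $\ell^1(\Sigma)$, whose ideals reflect the dynamics of $\Sigma=(X,\sigma)$. The study of this algebra was begun by de Jeu, Svensson, and Tomiyama in \cite{dJST}. Their main theorem, \cite[Theorem~3.7]{dJST}, asserts that, whatever the dynamics, the commutant $C(X)^\prime$ of $C(X)$ meets every non-zero closed ideal of $\ell^1(\Sigma)$ non-trivially. Their criteria for simplicity, for primeness, and for the self-adjointness of all closed ideals depend on it, and so does later work such as \cite{dJT}. The corresponding statements for the algebraic crossed product and for the $C^*$-envelope $C^*(\Sigma)$ are \cite[Theorem~3.1]{SSdJ} and \cite[Corollary~4.4]{ST}.

The proof in \cite{dJST} has three ingredients. An inductively constructed average over $2^N$ unimodular functions removes unwanted coefficients of an element of the ideal. Kaplansky's theorem that the supremum norm is the smallest algebra norm on $C(X)$, cf.\ \cite[Theorem~1.2.4]{sakai}, is applied to a quotient norm in order to handle the aperiodic points. Finally, a Baire category argument \cite[Lemma~2.1]{ST} shows that the aperiodic points and the points of locally constant finite period together form a dense set. We know of no other proof for general $\Sigma$. The topologically free case, where $C(X)^\prime=C(X)$, has been extended to other groups by Bardadyn and Kwa\'sniewski \cite{BK} and by Roland \cite{roland}; both papers again use Kaplansky's theorem.

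The proof in the present paper needs none of these three ingredients. Given a suitably normalised element $a$ of the ideal, we first fix $N$ such that the coefficients of $a$ in degrees $|k|>N$ have a small sum. We then form a single product $fah$, where $f$ and $h$ are bump functions around a point at which the coefficient in degree zero is close to $1$. If this point can be chosen with period greater than $N$, then $fah=(1+c)h$ with $\Vert c\Vert<1$, so that $h$ itself is in the ideal. If not, then we choose a point with the largest available period, and $fah$ commutes with $C(X)$.

The closedness of the ideal is never used. For ideals which are not closed, the conclusion is obtained in \cite{dJST} only when the points of locally constant finite period are dense, and we have not seen the general statement elsewhere. The argument also proves the theorem of Svensson and Tomiyama for $C^*(\Sigma)$, without states or representations.

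Two of the devices we use are well known. Multiplying on both sides by a bump function is standard for topologically free actions; see, e.g., \cite[Proposition~2.4]{ELQ}. Inverting an element close to the identity is a classical last step in proofs of simplicity, as in \cite{cuntz}, and the use of a local identity $fh=h$ to place $h$ in a non-closed ideal is familiar from regular Banach algebras and from the Pedersen ideal, cf.\ \cite[Section~5.6]{pedersen}. Our contribution is the observation that, if $N$ is chosen before the point, these devices suffice for an arbitrary system.

The paper is arranged as follows.

Section~\ref{sec:preliminaries} fixes the notation and provides the bump functions.

Section~\ref{sec:commutant} contains the proof of the main result, Theorem~\ref{thm:intersection}, followed by a comparison with the original proof and by the case of $C^*(\Sigma)$.

In Section~\ref{sec:ideal_structure}, which is not needed for the main result, we deduce the characterisations of topological freeness and of simplicity in \cite{dJST}, now with arbitrary ideals included.

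\section{Definitions and preliminaries}\label{sec:preliminaries}

In all that follows, $\sigma$ is a homeomorphism of a non-empty compact Hausdorff space $X$, and $\Sigma=(X,\sigma)$. Ideals are two-sided. They are closed or self-adjoint only when this is stated.

\subsection{Dynamics}\label{subsec:dynamics}

The period of $x\in X$ is the least $p\geq 1$ such that $\sigma^p x=x$. If there is no such $p$, then $x$ is aperiodic, and its period is $\infty$. The system is topologically free if the aperiodic points are dense, and minimal if all orbits are dense.

\begin{lemma}\label{lem:bump}
Let $W\subset X$ be open, let $n\geq 1$ be an integer, and suppose that $x_0\in W$ has period at least $n$. Then there exist an open set $U$, with $x_0\in U\subset W$ and
\begin{equation}\label{eq:disjoint}
U\cap\sigma^k U=\emptyset\quad\textup{for } 0<|k|<n,
\end{equation}
and continuous functions $f,h:X\to[0,1]$, vanishing outside $U$, such that $h(x_0)=1$ and $fh=h$.
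\end{lemma}

\begin{proof}
For $0<|k|<n$, choose disjoint open sets $V_k\ni x_0$ and $V_k^\prime\ni\sigma^k x_0$. Let $U$ be the intersection of $W$ and the finitely many sets $V_k\cap\sigma^{-k}V_k^\prime$; then \eqref{eq:disjoint} holds. By Urysohn's lemma, there is a continuous $u:X\to[0,1]$ which vanishes outside $U$ and has $u(x_0)=1$. Take $f=\min(2u,1)$ and $h=\max(2u-1,0)$.
\end{proof}

\subsection{Algebras}\label{subsec:algebras}

The unital Banach algebra $\ell^1(\Sigma)$ consists of the series $a=\sum_{k\in\mathbb Z}a_k\delta^k$, with uniquely determined coefficients $a_k\in C(X)$, for which $\Vert a\Vert=\sum_{k\in\mathbb Z}\Vert a_k\Vert_\infty$ is finite. We identify $f\in C(X)$ with $f\delta^0$. The multiplication is determined by $\delta f\delta^{-1}=f\circ\sigma^{-1}$, and the involution by $f^*=\overline f$ and $\delta^*=\delta^{-1}$. In particular,
\begin{equation}\label{eq:coefficients}
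(fah)_k(x)=f(x)\,a_k(x)\,h(\sigma^{-k}x),
\end{equation}
for $a\in\ell^1(\Sigma)$, $f,h\in C(X)$, $k\in\mathbb Z$, and $x\in X$. Thus, if $f$ and $h$ vanish outside $U$, then $(fah)_k$ vanishes outside $U\cap\sigma^kU$.

\section{The commutant of $C(X)$}\label{sec:commutant}

We write $C(X)^\prime$ for the set of elements of $\ell^1(\Sigma)$ which commute with all of $C(X)$. The following description is that of \cite[Propositions~3.1 and~3.2]{dJST}, and we repeat its short proof. Only the sufficiency of the condition is needed for the main result.

\begin{proposition}\label{prop:commutant}
An element $a$ of $\ell^1(\Sigma)$ is in $C(X)^\prime$ if and only if $\sigma^{-k}x=x$ whenever $a_k(x)\neq 0$. Moreover, $C(X)^\prime$ is a maximal abelian subalgebra.
\end{proposition}

\begin{proof}
By \eqref{eq:coefficients}, $(ga-ag)_k(x)=a_k(x)\bigl(g(x)-g(\sigma^{-k}x)\bigr)$ for $g\in C(X)$. Since $C(X)$ separates points, the first statement follows. For $a,b\in C(X)^\prime$, it gives $(ab)_m=\sum_k a_k\cdot(b_{m-k}\circ\sigma^{-k})=\sum_k a_kb_{m-k}$, which is symmetric in $a$ and $b$. Hence $C(X)^\prime$ is abelian, and it contains every abelian subalgebra that contains $C(X)$.
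\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:intersection}
If $I$ is a non-zero ideal of $\ell^1(\Sigma)$, closed or not, then $I\cap C(X)^\prime\neq\{0\}$.
\end{theorem}

\begin{proof}
Take a non-zero $a\in I$. After multiplying $a$ by a power of $\delta$ and by a scalar, we may assume that $a_0$ takes the value $1$. Then the open set
\[
W=\{x\in X : |a_0(x)-1|<\tfrac12\}
\]
is not empty. Choose $N\geq 1$ so large that
\begin{equation}\label{eq:splitting}
a=a_0+s+t,
\end{equation}
where $s$ has non-zero coefficients only in degrees $0<|k|\leq N$, and $\Vert t\Vert<\frac12$. There are two cases.

\emph{Case 1: some $x_0\in W$ has period greater than $N$, possibly infinite.} Take $U$, $f$, and $h$ from Lemma~\ref{lem:bump}, with $n=N+1$. Then $fsh=0$, by \eqref{eq:disjoint} and \eqref{eq:coefficients}. Since $fh=h$, it follows that
\begin{equation}\label{eq:factorisation}
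fah=f(a_0+t)h=(1+c)h,\quad\textup{where } c=f(a_0-1)+ft.
\end{equation}
As $0\leq f\leq 1$ and $f$ vanishes outside $W$, we have $\Vert c\Vert\leq\frac12+\Vert t\Vert<1$. Hence $1+c$ is invertible, and $h=(1+c)^{-1}fah$ is a non-zero element of $I\cap C(X)\subset I\cap C(X)^\prime$.

\emph{Case 2: all points of $W$ have period at most $N$.} Let $n$ be the largest of these periods, and let $x_0\in W$ have period $n$. Take $U$, $f$, and $h$ from Lemma~\ref{lem:bump}, and put $b=fah\in I$. Then $b\neq 0$, because $b_0(x_0)=a_0(x_0)\neq 0$. Suppose that $b_k(x)\neq 0$. By \eqref{eq:coefficients}, both $x$ and $\sigma^{-k}x$ are in $U$. Since $x\in W$ has period at most $n$, we have $\sigma^{-k}x=\sigma^r x$ for some $0\leq r<n$. This point is in $U\cap\sigma^rU$, so \eqref{eq:disjoint} forces $r=0$. Hence $\sigma^{-k}x=x$, and Proposition~\ref{prop:commutant} shows that $b\in C(X)^\prime$.
\end{proof}

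\begin{remark}\label{rem:comparison}
The three ingredients of the original proof have been replaced as follows.
\begin{enumerate}
\item The product $fah$ takes the place of the averages constructed in \cite[Lemma~2.3, Proposition~2.4, and Corollary~2.5]{dJST}.
\item The identity \eqref{eq:factorisation} takes the place of the quotient algebra and Kaplansky's theorem in \cite[Theorem~3.5 and Proposition~3.6]{dJST}. This is why $I$ need not be closed.
\item Since only one value of $N$ is used, a point of period greater than $N$ serves as well as an aperiodic point. If $W$ has no such point, then only finitely many periods occur in $W$, and taking their maximum replaces the density statement \cite[Lemma~2.1(3)]{dJST}.
\end{enumerate}
The first replacement is the standard device mentioned in the Introduction. On its own, it would leave both Kaplansky's theorem and the category argument in the proof.
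\end{remark}

\begin{remark}\label{rem:cstar}
The same proof shows that every non-zero ideal of $C^*(\Sigma)$ contains a non-zero element commuting with $C(X)$, which is \cite[Corollary~4.4]{ST}. We need the following standard facts, cf.\ \cite[Section~2]{ST}: $C(X)$ is isometrically embedded in $C^*(\Sigma)$; the finite sums $\sum_k a_k\delta^k$ are dense; the map $\sum_k a_k\delta^k\mapsto a_0$ extends to a contraction $E:C^*(\Sigma)\to C(X)$; and every $a\in C^*(\Sigma)$ is determined by its coefficients $a_k=E(a\delta^{-k})$.

Equation~\eqref{eq:coefficients} then holds by continuity, and the first statement of Proposition~\ref{prop:commutant} follows as before. To obtain \eqref{eq:splitting}, choose a finite sum $d$ with $\Vert a-d\Vert<\frac14$, and put $s=d-d_0$ and $t=(a-d)-E(a-d)$. The rest of the proof is unchanged.
\end{remark}

\section{The ideal structure of $\ell^1(\Sigma)$}\label{sec:ideal_structure}

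The applications in \cite[Section~4]{dJST} all use the main theorem through \cite[Theorem~4.1]{dJST}. For completeness, we derive the latter result, and the simplicity criterion \cite[Theorem~4.2]{dJST}, with arbitrary ideals included. These deductions follow the usual lines.

\begin{theorem}\label{thm:topologically_free}
The following are equivalent:
\begin{enumerate}
\item Every non-zero ideal of $\ell^1(\Sigma)$ contains a non-zero element of $C(X)$;
\item The same holds for every non-zero closed ideal;
\item The same holds for every non-zero self-adjoint closed ideal;
\item $\Sigma$ is topologically free;
\item $C(X)^\prime=C(X)$, i.e., $C(X)$ is maximal abelian in $\ell^1(\Sigma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Trivially, (1) implies (2), and (2) implies (3). If $a\in C(X)^\prime$ and $k\neq 0$, then $a_k$ vanishes at all aperiodic points by Proposition~\ref{prop:commutant}, so (4) implies (5). By Theorem~\ref{thm:intersection}, (5) implies (1).

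Suppose, finally, that (4) fails. By Baire's theorem, the closed set of fixed points of $\sigma^n$ has non-empty interior for some $n\geq 1$. Choose a non-zero $g\in C(X)$ which vanishes outside this set. The formula
\[
(\pi(a)\xi)(x)=\sum_{k\in\mathbb Z}a_k(x)\,\xi(\sigma^{-k}x)
\]
defines a contractive $^*$-representation $\pi$ of $\ell^1(\Sigma)$ on $\ell^2(X)$, where $X$ carries the counting measure. It is injective on $C(X)$, and $\pi(g-g\delta^n)=0$. Its kernel therefore shows that (3) fails.
\end{proof}

The element $g-g\delta^n$ is the one used in \cite{dJST}, and the representation $\pi$ serves the same purpose in \cite{BK}.

\begin{theorem}\label{thm:simple}
The following are equivalent:
\begin{enumerate}
\item $\ell^1(\Sigma)$ has no non-zero proper ideal;
\item $\ell^1(\Sigma)$ has no non-zero proper closed ideal;
\item $\ell^1(\Sigma)$ has no non-zero proper self-adjoint closed ideal;
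\item $\Sigma$ is minimal and $X$ is infinite.
\end{enumerate}
\end{theorem}

\begin{proof}
Again, (1) implies (2), and (2) implies (3). Assume (3). Then part (3) of Theorem~\ref{thm:topologically_free} holds, so there is an aperiodic point, and $X$ is infinite. The elements whose coefficients all vanish on a given orbit form a proper self-adjoint closed ideal. This ideal must be zero, so the orbit is dense, and (4) follows.

Assume (4), and let $I$ be a non-zero ideal. A finite orbit cannot be dense, so all points are aperiodic, and Theorem~\ref{thm:topologically_free} provides a non-zero $h\in I\cap C(X)$. By minimality and compactness, finitely many translates of $\{x\in X: h(x)\neq 0\}$ cover $X$. Hence a finite sum of the functions $\delta^k|h|^2\delta^{-k}=|h|^2\circ\sigma^{-k}$ is strictly positive. This sum is an invertible element of $I$, which proves (1).
\end{proof}

\begin{thebibliography}{99}

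\bibitem{BK} Bardadyn, K., Kwa\'sniewski, B.K., \emph{Topologically free actions and ideals in twisted Banach algebra crossed products}, arXiv:2307.01685.

\bibitem{cuntz} Cuntz, J., \emph{Simple $C^*$-algebras generated by isometries}, Comm.\ Math.\ Phys.\ \textbf{57} (1977), 173--185.

\bibitem{ELQ} Exel, R., Laca, M., Quigg, J., \emph{Partial dynamical systems and $C^*$-algebras generated by partial isometries}, J.\ Operator Theory \textbf{47} (2002), 169--186.

\bibitem{dJST} de Jeu, M., Svensson, C., Tomiyama, J., \emph{On the Banach $^*$-algebra crossed product associated with a topological dynamical system}, J.\ Funct.\ Anal.\ \textbf{262} (2012), 4746--4765; arXiv:0902.0690.

\bibitem{dJT} de Jeu, M., Tomiyama, J., \emph{The closure of ideals of $\ell^1(\Sigma)$ in its enveloping $C^*$-algebra}, Adv.\ Oper.\ Theory \textbf{3} (2018), 42--52.

\bibitem{pedersen} Pedersen, G.K., \emph{$C^*$-algebras and their automorphism groups}, Academic Press, London-New York, 1979.

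\bibitem{roland} Roland, T., \emph{On the involutive Banach algebra associated to topologically free dynamical systems}, arXiv:2505.00108.

\bibitem{sakai} Sakai, S., \emph{$C^*$-algebras and $W^*$-algebras}, Springer, Berlin-Heidelberg, 1998.

\bibitem{SSdJ} Svensson, C., Silvestrov, S., de Jeu, M., \emph{Dynamical systems associated with crossed products}, Acta Appl.\ Math.\ \textbf{108} (2009), 547--559.

\bibitem{ST} Svensson, C., Tomiyama, J., \emph{On the commutant of $C(X)$ in $C^*$-crossed products by $\mathbb{Z}$ and their representations}, J.\ Funct.\ Anal.\ \textbf{256} (2009), 2367--2386.

\end{thebibliography}

\end{document}
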